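# Convex hull of a Brownian motion confined by curved walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chupeau, Bénichou and Majumdar found that, next to a straight reflecting wall, the mean perimeter of the planar Brownian convex hull is not smallest when the motion starts on the wall. We extend this result to general domains and to every dimension $n\ge2$, with the mean width in place of the perimeter. Moving the starting point a small distance $d$ off any smooth part of the wall lowers the mean width by $d^{3/2+o(1)}$, at every time. In a convex domain the mean width is also strictly below its free value, and we give an exact formula for the deficit. At a positively curved point of a convex wall we obtain the singularity with its prefactor. It differs from the flat one and depends only on the principal curvatures. In the plane it equals $\frac{8\pi}{3}\sqrt{2\kappa}\,d^{3/2}/[\ln(1/d)\ln\ln(1/d)]$.

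---

Which effects of a reflecting wall on the region explored by a diffusing particle are common to all walls, and which require a flat one? A standard description of this region, used for instance for animal home ranges [1], is the convex hull of the path. For free planar motion its mean perimeter is $\sqrt{16\pi Dt}$ [2]. Cauchy's formula reduces such calculations to the extremes of projections [3], and the free problem has been solved in every dimension [4].

Chupeau, Bénichou and Majumdar [5,6] treated the half-plane. They found that the mean perimeter has a minimum at a positive starting distance $d$, and a singularity of order $[d/\ln(1/d)]^{3/2}$ at the wall. They asked what happens in higher dimensions and for other confinements. Their calculation relies on the explicit survival probability in a wedge, which has no analogue for a general wall. Later work on disks, balls and ellipses [7,8] concerns the long-time approach of the hull to the boundary, rather than its dependence on the starting point.

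In this Letter we treat general domains at fixed time. Let $\Omega\subsetneq\mathbb R^n$, $n\ge2$, be either a convex domain or a bounded Lipschitz domain. Let $X$ be Brownian motion in $\overline\Omega$, normally reflected on the wall $\partial\Omega$. We set $D=1$; replacing $t$ by $Dt$ restores the units. Define

$$
L(x,t)=\int_{\mathbb S^{n-1}}du\;\mathbb E_x M_u(t),\qquad M_u(t)=\max_{s\le t}u\cdot X_s, \tag{1}
$$

where $du$ is surface measure. This is the mean perimeter of the hull for $n=2$, and $|\mathbb S^{n-1}|/2$ times its expected mean width in general. Its free value is $L_0(t)=2|\mathbb S^{n-1}|\sqrt{t/\pi}$. We prove three results, valid for every $t>0$.

**(i) Convex confinement shrinks the hull.** If $\Omega$ is convex, then

$$
L(x,t)<L_0(t)\qquad\text{for all }x\in\overline\Omega. \tag{2}
$$

**(ii) A smooth point of the wall is never a local minimum.** Suppose that $\partial\Omega$ is $C^\infty$ near $\xi$, with inward normal $\nu$ at $\xi$. Let $\theta$ be the angle between $u$ and $-\nu$, and put $\gamma=\pi/[2(\pi-\theta)]$. As $d\to0$,

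$$
L(\xi,t)-L(\xi+d\nu,t)=F(d)+O\big(d^{3/2+1/96}\big), \tag{3}
$$

$$
F(d)=\int_{\theta<\pi/4}du\;A(u)\,\frac{(\sin\theta)^{1-\gamma}}{1+\gamma}\,d^{1+\gamma}. \tag{4}
$$

Here the amplitude

$$
A(u)=\lim_{\ell\downarrow0}\frac{\mathbb P_{\xi+\ell\nu}\big(M_u(t)<u\cdot\xi\big)}{\ell^\gamma\cos(\pi\gamma/2)} \tag{5}
$$

exists and satisfies $0<A(u)\le C\theta^{-1/2}$. Consequently, for every $\varepsilon>0$ and all small $d$,

$$
d^{3/2+\varepsilon}\le L(\xi,t)-L(\xi+d\nu,t)\le \frac{C\,d^{3/2}}{\ln^{n-1}(1/d)}. \tag{6}
$$

**(iii) Curvature fixes the singularity.** Suppose in addition that $\Omega$ is convex and that its principal curvatures $\kappa_1,\dots,\kappa_{n-1}$ at $\xi$ are positive. Then

$$
L(\xi,t)-L(\xi+d\nu,t)\sim
\begin{cases}
\dfrac{8\pi\sqrt{2\kappa_1}}{3}\,\dfrac{d^{3/2}}{\ln(1/d)\,\ln\ln(1/d)}, & n=2,\\[3mm]
\dfrac{4\sqrt2\,(2\pi)^{n-1}(n-2)!\,|\mathbb S^{n-2}|}{3J}\,\dfrac{d^{3/2}}{\ln^{n-1}(1/d)}, & n\ge3,
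\end{cases} \tag{7}
$$

where $J=\int_0^\infty\big[s\prod_i(1+\kappa_is)\big]^{-1/2}ds$.

We prove (i) in the main text and then explain the route to (ii) and (iii). The estimates they require are proved in Secs. I–IV.

*One dimension.* We begin with an identity for a single coordinate. Let $Z_s=Z_0+\sqrt2\beta_s+V_s$, where $\beta$ is a standard Brownian motion and $V$ is continuous and adapted, starts at zero and has integrable variation. Let $M$ be the running maximum of $Z$, and $Y=M-Z$. The function

$$
G(y,\tau)=\int_y^\infty\operatorname{erfc}\Big(\frac{z}{2\sqrt\tau}\Big)dz,\qquad y\ge0,
$$

satisfies $G_\tau=G_{yy}$, $G_y(0,\tau)=-1$, $G(y,0)=0$ and $G(0,\tau)=2\sqrt{\tau/\pi}$.

Apply Itô's formula to $M_s+G(Y_s,t-s)$. As for the martingales of Azéma and Yor [9], the $dM$ terms cancel because $M$ grows only when $Y=0$. Taking expectations gives

$$
\mathbb E M_t=Z_0+2\sqrt{\frac t\pi}+\mathbb E\int_0^t\operatorname{erfc}\Big(\frac{Y_s}{2\sqrt{t-s}}\Big)dV_s. \tag{8}
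$$

A push therefore counts most when the particle is close to its record.

*Convex domains.* In any convex domain,

$$
X_t=x+\sqrt2\beta_t+\int_0^t\nu_s\,dk_s,
$$

where $\beta$ is now $n$-dimensional [10]. The continuous process $k$ increases only on the wall, and the unit vector $\nu_s$ satisfies $\nu_s\cdot(y-X_s)\ge0$ for all $y\in\overline\Omega$. If $B(x_0,r_0)\subset\Omega$, then $\nu_s\cdot(X_s-x_0)\le-r_0$, so Itô's formula for $|X-x_0|^2$ gives $\mathbb E k_t<\infty$. Also $\mathbb E k_t>0$, since a free path leaves $\overline\Omega$ with positive probability.

Apply (8) to $Z=u\cdot X$, for which $Y_u(s)=\max_{r\le s}u\cdot(X_r-X_s)$. Integrate over $u$, pairing each direction with its mirror image $u^*=u-2(u\cdot\nu_s)\nu_s$. This gives the exact deficit

$$
L_0(t)-L(x,t)=\mathbb E_x\int_0^t dk_s\int_{u\cdot\nu_s>0}du\,(u\cdot\nu_s)\left[\operatorname{erf}\frac{Y_u(s)}{2\sqrt{t-s}}-\operatorname{erf}\frac{Y_{u^*}(s)}{2\sqrt{t-s}}\right]. \tag{9}
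$$

By convexity,

$$
(u-u^*)\cdot(X_r-X_s)=2(u\cdot\nu_s)\,\nu_s\cdot(X_r-X_s)\ge0.
$$

Hence $Y_u\ge Y_{u^*}$ and the bracket is nonnegative. For $s>0$ the past contains interior points of $\Omega$, so $Y_{\nu_s}>0=Y_{-\nu_s}$. The bracket is then positive for $u$ near $\nu_s$, which proves (2).

Two special cases of the non-strict inequality follow from classical facts. In a half-space the reflected path is a contraction of a free path, and contractions do not increase mean width [11]. For a uniformly distributed starting point one can use the Lyons–Zheng decomposition [12]. Equation (9) needs neither symmetry nor stationarity.

Convexity cannot simply be dropped. Consider the horn $\{|x_1|<\lambda t,\ |x_2|<\varepsilon e^{\lambda x_1}\}$, start at the origin, and let $T$ be the first time an end is reached. The function $x_1+\lambda x_2^2/2$ has Laplacian $\lambda$ and zero normal derivative on the curved sides. Thus the first coordinate has mean $\lambda\,\mathbb E(t\wedge T)-o(1)$ at time $t\wedge T$, as $\varepsilon\to0$. Its mean modulus is at least $\lambda t/2-o(1)$, whether or not $\mathbb P(T\le t)\ge1/2$. So $L\ge\lambda t-o(1)$, which exceeds $L_0$ for large $\lambda$.

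*Smooth walls.* As in [5], introduce the survival probability $S_{u,m}(x,t)=\mathbb P_x(M_u(t)<m)$ in front of the absorbing hyperplane $u\cdot x=m$. For any $m_0\le u\cdot x$,

$$
\mathbb E_xM_u(t)=m_0+\int_{m_0}^\infty\big[1-S_{u,m}(x,t)\big]dm. \tag{10}
$$

Each $S_{u,m}$ solves the heat equation apart from a kink on its hyperplane. Adding these kinks shows that $L$ solves the Neumann problem

$$
(\partial_t-\Delta)L=\sigma,\qquad \sigma(y)=\int du\,\sigma_u(y),\qquad \sigma_u(y)=|\nabla S_{u,m}(y,t)|\Big|_{m=u\cdot y}, \tag{11}
$$

with the gradient taken on the surviving side (Sec. I).

The wall and the hyperplane meet along an edge, at an angle $\pi-\theta$. At distance $r$ from this edge, $S$ has the wedge behavior $Ar^\gamma\cos(\gamma\varphi)$ (Sec. II). A point of the hyperplane at distance $\rho$ from the wall has $r\simeq\rho/\sin\theta$. The precise statement, proved in Sec. III, is

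$$
\sigma(y)=\int_{\theta<\pi/4}du\;\gamma A(u)\Big(\frac{\rho}{\sin\theta}\Big)^{\gamma-1}+O\big(\rho^{-1/2}|y-\xi|^{1/96}\big). \tag{12}
$$

The integral is $F''(\rho)$, and solving (11) near $\xi$ gives (3).

The lower bound in (6) follows because $A>0$ and $\gamma\downarrow1/2$ as $\theta\to0$. For the upper bound, $A(\sin\theta)^{1-\gamma}$ is bounded and $\gamma\ge1/2+\theta/(2\pi)$. Hence $F(d)\le Cd^{3/2}\int_0^\infty\theta^{n-2}d^{\theta/2\pi}d\theta$.

These results have two consequences.

(a) In every bounded smooth domain, convex or not, and at every time, $L(\cdot,t)$ attains its minimum only at interior points.

(b) Suppose that $\Omega$ is convex and that the distance from $\xi+d\nu$ to the wall tends to infinity with $d$. Examples are a half-space and the axis of a paraboloid. The motion is free until it meets the wall, so (2) gives $L(\xi+d\nu,t)\to L_0(t)>L(\xi,t)$. By (6), $L$ is then non-monotonic along the ray, with its minimum at a finite positive distance.

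As a check, take the half-plane. The wedge series of [5] gives

$$
A=\frac{4^{1-\gamma}t^{-\gamma/2}}{\sqrt\pi\,\Gamma\big(\frac{1+\gamma}2\big)}.
$$

Laplace's method in (4) then yields

$$
F(d)\sim\frac{8\,t^{-1/4}d^{3/2}}{3\sqrt\pi\,\Gamma(3/4)}\int_0^\infty\sqrt\theta\,d^{\theta/2\pi}d\theta=\frac{8\sqrt{2\pi^3}}{3\,\Gamma(3/4)\,t^{1/4}}\Big[\frac d{\ln(1/d)}\Big]^{3/2}.
$$

This is the singularity of [5], with the same prefactor.

*Curved walls.* The integral (4) is dominated by grazing hyperplanes, with $\theta$ of order $1/\Lambda$, where $\Lambda=\ln(1/d)$. At a flat wall such a hyperplane cuts off an infinite region. At a positively curved wall it cuts off a cap of diameter of order $\theta$. Finding $A$ is then a narrow escape problem [13], a connection used at long times in [7].

Write $u=-\nu\cos\theta+w\sin\theta$ with $w\in\mathbb S^{n-2}$. In Sec. IV we show that, for each $w$, as $\theta\to0$,

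$$
\theta^\gamma A(u)\sim\frac{\sqrt{2\kappa_1}}{\ln(1/\theta)}\quad(n=2),\qquad \theta^\gamma A(u)\to\frac{2\sqrt2}{J}\quad(n\ge3). \tag{13}
$$

In (4), use $du=\sin^{n-2}\theta\,d\theta\,dw$ and substitute $\theta=2\pi\tau/\Lambda$. The factor $d^{\gamma-1/2}$ is at most $e^{-\tau}$ and tends to $e^{-\tau}$. For $n\ge3$, dominated convergence gives

$$
F(d)\sim\frac23\,\frac{2\sqrt2}{J}\,|\mathbb S^{n-2}|\Big(\frac{2\pi}\Lambda\Big)^{n-1}(n-2)!\;d^{3/2}.
$$

For $n=2$, the range $\tau>\sqrt\Lambda$ is negligible. On the remaining range, $\ln\Lambda/\ln(1/\theta)$ is bounded and tends to $1$. The two values of $w$ give

$$
F(d)\sim2\cdot\frac23\,\frac{\sqrt{2\kappa_1}}{\ln\Lambda}\,\frac{2\pi}\Lambda\,d^{3/2}.
$$

This proves (7). In contrast with the flat wall, the prefactor does not depend on $t$. For a three-dimensional ball of radius $R$ it is $32\sqrt2\,\pi^2/(3\sqrt R)$. The limit is taken at fixed $t$, and no uniformity in $t$ is claimed.

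In conclusion, the initial decrease found in [5] occurs at every smooth wall and in every dimension $n\ge2$. It comes from the edge where an absorbing hyperplane meets the wall, and no such edge exists on a line. The exponent $3/2$ is common to all smooth walls, while its logarithmic correction detects curvature. We have not addressed the uniqueness of the minimum, nor whether (2) holds for the area or volume of the hull in every convex domain.

## I. Derivation of the heat equation for $L$

Unless stated otherwise, positive constants $c,C$ may depend on $\Omega$, $\xi$ and $t$. We use standard elliptic estimates [14] freely.

Both classes of domains satisfy volume doubling and the Poincaré inequality. Their Neumann heat kernel therefore obeys [15]

$$
\frac{c\,e^{-C|x-y|^2/s}}{|\Omega\cap B(x,\sqrt s)|}\le p_s(x,y)\le\frac{C\,e^{-c|x-y|^2/s}}{|\Omega\cap B(x,\sqrt s)|}, \tag{14}
$$

with constants depending only on $\Omega$. By the strong Markov property, $\mathbb P_x(\sup_{r\le s}|X_r-x|\ge a)\le Ce^{-ca^2/s}$.

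We first show that, with constants depending only on $\Omega$,

$$
0\le-\partial_sS_{u,m}(x,s)\le\frac Cs\,e^{-c(m-u\cdot x)^2/s}. \tag{15}
$$

Let $q_s\le p_s$ be the kernel killed on the hyperplane. The spectral theorem gives

$$
|\partial_s^jq_s(x,y)|\le C_js^{-j}\big[p_{s/2}(x,x)\,p_{s/2}(y,y)\big]^{1/2}.
$$

By doubling, $p_{s/2}(y,y)\le C(1+|x-y|/\sqrt s)^np_{s/2}(x,x)$. Now use the interpolation inequality

$$
\|f'\|\le C\big(\|f\|/s+\sqrt{\|f\|\,\|f''\|}\big)
$$

for sup norms on $[s,2s]$, first with $f=q$ and then with $f=\partial_sq$. It shows that $s^2|\partial_s^2q_s|$ satisfies an upper bound of the form (14). Integrating in $y$ gives $|\partial_s^2S|\le C/s^2$. One more interpolation, with $f=1-S\le Ce^{-c(m-u\cdot x)^2/s}$ for $m>u\cdot x$, proves (15).

By (10) and (15), $\partial_tL$ is bounded in $x$. Also $L$ is continuous in $x$. Indeed, deleting the path before time $\varepsilon$ changes $L$ by at most $L(x,\varepsilon)\le C\sqrt\varepsilon$, and leaves the continuous function $\int p_\varepsilon(x,y)L(y,t-\varepsilon)dy$.

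At fixed $t$, the function $S=S_{u,m}$ is locally in $H^1$ up to the wall and vanishes on $\{u\cdot x\ge m\}$. On the other side it solves $\Delta S=\partial_tS$ weakly, with the Neumann condition on the wall. Let $\phi$ be smooth and supported near $\xi$, with zero normal derivative on the wall. Green's formula gives

$$
\int_\Omega S\,\Delta\phi=\int_\Omega\phi\,\partial_tS+\int_{\Omega\cap\{u\cdot y=m\}}\sigma_u\,\phi .
$$

For almost every $m$ there is no edge term. By Sard's theorem the edge is then a submanifold of codimension two, so it can be removed by cutoffs tending to $1$ in $H^1$. Integrating over $m$ and $u$, and using $\int_\Omega\Delta\phi=0$, gives (11) in weak form.

## II. Expansion of the survival probability near an edge

Edge expansions are classical [16]. We need one that stays uniform as the hyperplane becomes tangent to the wall, and we derive it by Campanato's iteration [14].

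Let $\zeta$ be a wall point near $\xi$. In this section $\theta\in(0,3\pi/4]$ is the angle between $u$ and the outward normal at $\zeta$, and $S=S_{u,u\cdot\zeta}(\cdot,t)$. Choose coordinates with $\zeta=0$, inward normal $e_n$, and $u=e_1\sin\theta-e_n\cos\theta$.

The tangent wedge is $W=\{x_n>0,\ u\cdot x<0\}$. Let $\Psi=r^\gamma\cos(\gamma\varphi)$, in polar coordinates of the $(x_1,x_n)$ plane with $\varphi=0$ on the reflecting face. Put

$$
K=\sup_{\Omega\cap B(\zeta,\theta)}S+\theta^2/t,\qquad \bar\gamma=\min(\gamma,1).
$$

We claim the following, with constants independent of $\zeta$, $u$ and $t$. Let $|x|\le c\theta$, and let $y=r(e_1\cos\theta+e_n\sin\theta)$ with $0<r\le c\theta$. Then

$$
S(x)\le CK(|x|/\theta)^{1/2},\qquad \sigma_u(y)\le CK\theta^{-1}(r/\theta)^{\bar\gamma-1}. \tag{16}
$$

If $\theta\le\pi/3$, there is a number $A_\zeta$ with $0<A_\zeta\le CK\theta^{-\gamma}$ such that

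$$
S(x)=A_\zeta\Psi(x)+O(K|x|/\theta),\qquad \sigma_u(y)=\gamma A_\zeta r^{\gamma-1}+O(K/\theta). \tag{17}
$$

In (17), $x$ makes an angle at most $\pi/8$ with $e_n$. For $\zeta=\xi$ this gives (5) and its bounds, since $\theta^{1/2-\gamma}$ is bounded.

*Straightening.* Write the wall as $x_n=g(x')$ and rescale $x=\theta z$. The map

$$
\Phi(z)=z-\theta^{-1}g(\theta z')\,(e_1\cot\theta+e_n)
$$

preserves $u\cdot z$ and flattens the wall. It satisfies $\Phi(0)=0$ and $D\Phi(0)=I$. Its higher derivatives are bounded uniformly in $\theta$, because $\theta/\sin\theta$ is bounded.

Thus $v(\Phi(z))=S(\theta z)$ defines a solution of

$$
\operatorname{div}(\mathsf T\nabla v)=f\quad\text{in }W\cap B_c,\qquad -CK\le f\le0.
$$

The matrix $\mathsf T$ is uniformly Lipschitz, with $\mathsf T(0)=I$. The function $v$ vanishes on the absorbing face and has zero conormal derivative on the other face.

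*Iteration.* Set $[v]_r=\big(r^{2-n}\int_{W\cap B_r}|\nabla v|^2\big)^{1/2}$. Caccioppoli's inequality gives $[v]_{c/2}\le CK$.

Let $h$ be harmonic in $W\cap B_r$, equal to $v$ on the sphere, with Dirichlet and Neumann conditions on the respective faces. Then $[h]_r\le[v]_r$. Testing both equations with $v-h$ gives

$$
[v-h]_r\le C\big(r[v]_r+Kr^2\big).
$$

Separation of variables expands $h$ in homogeneous solutions of degrees $(2j+1)\gamma+l$, with integers $j,l\ge0$. They are orthogonal for the Dirichlet integral on each $W\cap B_r$. The first is $\Psi$, and all the others have degree at least $3/2$. With $E(r)=\min_a[v-a\Psi]_r$, it follows that

$$
[v]_{r/2}\le(2^{-\gamma}+Cr)[v]_r+CKr^2,
$$

$$
E(r/2)\le2^{-3/2}E(r)+C\big(r[v]_r+Kr^2\big).
$$

The errors $Cr$ are summable over dyadic scales, so the first inequality gives $[v]_r\le CKr^{\bar\gamma}$. The Poincaré inequality and local boundedness then give the first bound in (16). The gradient estimate at the flat Dirichlet face gives the second.

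The second inequality now gives $E(r)\le CKr$. Suppose $\theta\le\pi/3$, so that $\gamma\le3/4$. The minimizing coefficients satisfy $|a_r-a_{r/2}|\le CKr^{1-\gamma}$. They converge to a number $a$ with

$$
|a|\le CK,\qquad [v-a\Psi]_r\le CKr.
$$

The function $v-a\Psi$ solves the same equation with the extra source $-a\operatorname{div}[(\mathsf T-I)\nabla\Psi]$. Consider points $z$ at distance at least $c|z|$ from the reflecting face. There $(\mathsf T-I)\nabla\Psi$ is $O(|z|^\gamma)$, with gradient $O(|z|^{\gamma-1})$. The Poincaré and Schauder estimates give

$$
|v-a\Psi|\le CK|z|,\qquad |\nabla(v-a\Psi)|\le CK
$$

at these points. Undoing $\Phi$ yields (17) with $A_\zeta=a\theta^{-\gamma}$.

*Positivity.* Clearly $a\ge0$. Let $B^*$ be the closed ball of radius $1/10$ about $e_n$, and let $\mu(r)=\inf_{rB^*}v>0$.

Let $h_r$ solve $\operatorname{div}(\mathsf T(rz)\nabla h_r)=0$ in $(W\cap B_2)\setminus B^*$. Take $h_r=1$ on $B^*$, $h_r=0$ on the sphere and the absorbing face, and zero conormal derivative on the other face. Since $f\le0$, the maximum principle gives $v(rz)\ge\mu(r)h_r(z)$.

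As $r\to0$ the coefficients tend uniformly to $I$, so $h_r\to h_0$ locally uniformly in the interior. Near the origin $h_0=a_0\Psi+O(|z|^{3/2})$. Here $a_0>0$, because it is the projection of a positive function on the positive function $\Psi$.

Since $\gamma\le3/4$, we can fix a small $\varepsilon$ with $\inf_{\varepsilon B^*}h_0>\varepsilon^{7/8}$. Then $\mu(\varepsilon r)\ge\varepsilon^{7/8}\mu(r)$ for all small $r$. If $a$ were zero we would have $\mu(r)=O(r)$, which contradicts this inequality upon iteration.

## III. Asymptotic expansion of $L$ for small distances

Put $\xi=0$ and $b=1/96$. For a wall point $\zeta$, let $\theta_\zeta$ be the angle between $u$ and the outward normal there. It is Lipschitz in $\zeta$, and $\theta=\theta_0$. Let $y\in\Omega$ be close to $0$, with nearest wall point $\bar y$. Write $\rho=|y-\bar y|$ and $\eta=|y|\ge\rho$.

*A bound for all directions.* We show that

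$$
\sigma_u(y)\le C\rho^{-1/2}\ \text{ for all }u,\qquad \sigma_u(y)\le C\rho^{-3/8}\ \text{ if }\theta\ge\pi/4. \tag{18}
$$

Fix a large constant $C_0$ and distinguish three cases.

(a) Suppose $\theta_{\bar y}\le C_0\sqrt\rho$. For small $c$, the half-ball $\{|x-y|<c\sqrt\rho,\ u\cdot(x-y)<0\}$ lies in $\Omega$. The gradient estimate on its flat face gives $\sigma_u\le C\rho^{-1/2}$.

(b) Suppose $C_0\sqrt\rho\le\theta_{\bar y}\le2\pi/3$. Moving from $y$ within the hyperplane, in the direction of steepest descent towards the wall, one meets the wall within distance $2\rho/\sin\theta_{\bar y}$. Let $\zeta$ be the nearest edge point and $r=|y-\zeta|$. Then $y-\zeta$ is orthogonal to the edge, and

$$
\theta_\zeta\asymp\theta_{\bar y},\qquad r\le c\,\theta_\zeta,\qquad \rho=r\sin\theta_\zeta+O(r^2). \tag{19}
$$

By (16), $\sigma_u\le C(r\theta_\zeta)^{-1/2}\le C\rho^{-1/2}$. If $\theta\ge\pi/4$, then $\theta_\zeta\ge\pi/5$. The exponent $\bar\gamma$ is then at least $5/8$, which gives the second bound.

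(c) Suppose $\theta_{\bar y}\ge2\pi/3$. Put $z=u\cdot(y-x)$ and consider $z-(n+1)z^2+|x-y|^2$, on the part of a small fixed ball about $y$ where $z\ge0$. This function has Laplacian $-2$ and is at least $|x-y|^2$. Its outward derivative on the wall is positive. A fixed multiple of it therefore dominates $S$, so $\sigma_u\le C$.

By (18) and $A\le C\theta^{-1/2}$, directions outside

$$
\mathcal U=\{u:\ \eta^b\le\theta\le\pi/4\}
$$

contribute $O(\rho^{-1/2}\eta^b)$ to both $\sigma$ and the integral in (12).

*The remaining directions.* Let $u\in\mathcal U$ and take $\zeta$ as in case (b). Then

$$
|\zeta|+|\theta_\zeta-\theta|\le C\eta/\theta,\qquad r=\frac\rho{\sin\theta}\big[1+O(\eta/\theta^2)\big].
$$

The exponent at $\zeta$ can be replaced by the exponent at $0$, because $|\partial_\gamma r^{\gamma-1/2}|\le C/\theta$ for $r<1$. Thus (17) gives

$$
\sigma_u(y)=\gamma A_\zeta\Big(\frac\rho{\sin\theta}\Big)^{\gamma-1}+O\Big(\rho^{-1/2}\Big[\frac\eta{\theta^2}+\frac{\sqrt\eta}\theta\Big]\Big). \tag{20}
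$$

The amplitudes $A_\zeta$ and $A(u)$ belong to two parallel hyperplanes, through $y$ and through $0$. To compare them, evaluate both expansions (17) at $x=\ell\nu$, with $\ell=\eta^{1/16}$.

The two survival probabilities differ by at most $\mathbb P_x(|M_u(t)|\le\eta)$. The two coordinate frames differ by a translation $O(\eta/\theta)$ and a rotation $O(\eta/\theta^2)$. The two values of $\Psi$ therefore have ratio $1+O(\eta/(\theta^2\ell))$. Finally, $\ell^\gamma\cos(\pi\gamma/2)\ge\ell^{2/3}/2$. Hence

$$
|A_\zeta-A(u)|\le C\Big[\ell^{-2/3}\,\mathbb P_x(|M_u(t)|\le\eta)+\frac{\ell^{1/3}}\theta+\frac\eta{\theta^3\ell}\Big]. \tag{21}
$$

*Averaging over directions.* We claim that, uniformly in $x$,

$$
\int_{\mathcal U}du\;\mathbb P_x(|M_u(t)|\le\eta)\le C\eta^{1/16}. \tag{22}
$$

First consider paths that visit $B(0,\sqrt\eta)$ by time $t$ and have $M_u(t)\le\eta$. Let $s=\eta^{1/16}$. By (15), the probability that the level $2\eta$ is first reached during $(t,t+s]$ is at most $Cs$.

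Otherwise the path stays below that level for a time $s$ after its first visit to the ball. The hyperplane $\{z:u\cdot z=2\eta\}$ has an edge point within $C\eta/\theta$ of $0$. By the strong Markov property and (16), used at time $s$, this event has probability at most

$$
Cs^{-1}(\sqrt\eta/\theta)^{1/2}\le Cs^{-1}\eta^{1/8}=C\eta^{1/16}.
$$

Next fix a path that avoids the ball up to time $t$, and set $H(u)=\max_{s\le t}u\cdot X_s/|X_s|$. If $|M_u(t)|\le\eta$, then $|H(u)|\le\sqrt\eta$. Since $H$ is the support function of a set of unit vectors, on the sphere it satisfies

$$
|\nabla H|^2=1-H^2\ \text{ a.e.},\qquad \Delta H+(n-1)H\ge0.
$$

Let $\chi$ rise linearly from $0$ to $1$ on $[-2\sqrt\eta,2\sqrt\eta]$ and be constant elsewhere. Integration by parts gives

$$
\int\chi'(H)\,(1-H^2)\,du\le(n-1)\int\chi(H)H\,du\le C.
$$

So $\{|H|\le\sqrt\eta\}$ has measure at most $C\sqrt\eta$. Fubini's theorem completes the proof of (22).

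Equations (21) and (22) give $\int_{\mathcal U}|A_\zeta-A(u)|\,du\le C\eta^b$. Since $(\rho/\sin\theta)^{\gamma-1}\le\rho^{-1/2}$, inserting this in (20) proves (12).

*Integration of the source.* Put $\omega(y)=L(y,t)+F(\rho(y))$. We have $F(0)=0$ and $F'(\rho)=O(\rho^{1/2})$. By (11), (12) and the bound on $\partial_tL$, the continuous function $\omega$ satisfies the Neumann condition weakly near $0$, and

$$
|\Delta\omega|\le C\rho^{-1/2}|y|^b.
$$

Let $N$ be the Neumann function of a smooth bounded domain that coincides with $\Omega$ near $0$. It satisfies $|\nabla_x^jN(x,y)|\le C|x-y|^{2-n-j}$ for $j=1,2$. Near $0$, the function $\omega$ is the $N$-potential of the restriction of $-\Delta\omega$ to a small neighborhood, plus a smooth function with zero normal derivative. The smooth part contributes $O(d^2)$ to $\omega(d\nu)-\omega(0)$.

For the potential, use $\int_{\Omega\cap B(z,r)}\rho^{-1/2}\le Cr^{n-1/2}$ and sum over dyadic shells. The region $|y|\le2d$ contributes at most

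$$
Cd^b\int_0^dds\int_{|y|\le2d}|s\nu-y|^{1-n}\rho^{-1/2}dy\le Cd^{3/2+b}.
$$

For $|y|>2d$, the Neumann condition gives $|N(d\nu,y)-N(0,y)|\le Cd^2|y|^{-n}$. This region contributes at most

$$
Cd^2\sum_{j\ge1}(2^jd)^{b-1/2}\le Cd^{3/2+b}.
$$

Thus $\omega(d\nu)-\omega(0)=O(d^{3/2+b})$, which is (3).

## IV. Derivation of the amplitude at a curved wall

Now $\Omega$ is convex, $\xi=0$, and the wall is $x_n=\frac12\sum_i\kappa_ix_i^2+O(|x'|^3)$. The absorbing cap $\overline\Omega\cap\{u\cdot x\ge0\}$ is convex, hence connected, and so lies in $B(0,C\theta)$. In the variable $z=x/\theta$ it has thickness $O(\theta)$ and converges to the flat ellipsoid

$$
\mathcal E=\Big\{z_n=0,\ \sum_{i<n}\frac{(z_i-c_i)^2}{\alpha_i^2}\le1\Big\},\qquad c_i=\frac{w_i}{\kappa_i},\quad \alpha_i^2=\frac Q{\kappa_i},\quad Q=\sum_i\frac{w_i^2}{\kappa_i}.
$$

Let $\mathcal G(x)=\int_0^\infty e^{-s}p_s(x,0)\,ds$. The process $e^{-s}\mathcal G(X_s)$ is a supermartingale, so $1-S(x)\le e^t\mathcal G(x)/\inf_{\rm cap}\mathcal G$. By (14), for small $|x|$,

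$$
1-S(x)\le C\Big(\frac\theta{|x|}\Big)^{n-2}\quad(n\ge3),\qquad 1-S(x)\le C\,\frac{\ln(1/|x|)}{\ln(1/\theta)}\quad(n=2). \tag{23}
$$

With $a=\theta^\gamma A(u)$, Eq. (17) reads

$$
S(\theta\ell\nu)=a\,\ell^\gamma\cos(\pi\gamma/2)+O(K\ell), \tag{24}
$$

uniformly in $\theta$. We find $a$ by letting first $\theta\to0$ and then $\ell\to0$.

*The case $n\ge3$.* Extend $S(\theta z)$ by zero over the cap and flatten the wall. Caccioppoli's inequality bounds these functions locally in $H^1$, up to the wall. Every subsequential limit is harmonic in $z_n>0$, has zero trace on $\mathcal E$, and satisfies the Neumann condition outside $\mathcal E$. By (23) it tends to $1$ at infinity.

The maximum principle identifies the limit with the classical ellipsoidal potential

$$
U(z)=\frac1{J\sqrt Q}\int_0^{\lambda(z)}\frac{ds}{\sqrt{s\prod_i(1+s/\alpha_i^2)}},\qquad \sum_{i<n}\frac{(z_i-c_i)^2}{\alpha_i^2+\lambda}+\frac{z_n^2}\lambda=1.
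$$

The convergence is locally uniform in $z_n>0$.

We have $\sum c_i^2/\alpha_i^2=1$ and $\sum c_i^2/\alpha_i^4=Q^{-2}$. Hence $\lambda(\ell\nu)\sim Q\ell$ and $U(\ell\nu)\sim2\sqrt\ell/J$, independently of $w$. Since $K\le C$ and $\cos(\pi\gamma/2)\to1/\sqrt2$, Eq. (24) gives $a\to2\sqrt2/J$.

*The case $n=2$.* Map $\Omega$ conformally onto the upper half-plane by $\psi$, with $\psi(0)=0$ and $\psi'(0)=1$. This map is smooth up to the wall near $0$ [17]. The image of the cap, together with its mirror image, is a continuum of diameter of order $\theta$. Let $g_\theta$ be the Green function of its exterior, normalized by $g_\theta(z)\sim\ln|z|$ at infinity.

Put $R=1/\ln(1/\theta)$. On the circle $|\psi|=R$ we have $g_\theta=\ln(R/\theta)+O(1)$, while $S=1-o(1)$ by (23). Between this circle and the continuum, the even extension of $S\circ\psi^{-1}$ has bounded Laplacian. The maximum principle gives

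$$
S=(1+o(1))\,\frac{g_\theta\circ\psi}{\ln(1/\theta)}+O(R^2)\qquad\text{for }|\psi|<R.
$$

In particular $K=O(1/\ln(1/\theta))$.

After division by $\theta$, the continua converge to the segment $\mathcal E=\pm[0,2/\kappa_1]$. Carathéodory's kernel theorem [17] gives convergence of the Green functions, so

$$
\ln(1/\theta)\,S(\theta\ell\nu)\to\operatorname{Re}\operatorname{arccosh}(1+i\kappa_1\ell).
$$

The right-hand side is asymptotic to $\sqrt{\kappa_1\ell}$ as $\ell\to0$. Equation (24) now gives $a\ln(1/\theta)\to\sqrt{2\kappa_1}$, which completes the proof of (13).

## References

[1] B. J. Worton, Biometrics **51**, 1206 (1995).

[2] L. Takács, Amer. Math. Monthly **87**, 142 (1980).

[3] J. Randon-Furling, S. N. Majumdar and A. Comtet, Phys. Rev. Lett. **103**, 140602 (2009).

[4] R. Eldan, arXiv:1211.2443; Z. Kabluchko and D. Zaporozhets, arXiv:1404.6113.

[5] M. Chupeau, O. Bénichou and S. N. Majumdar, Phys. Rev. E **91**, 050104(R) (2015), arXiv:1412.2649.

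[6] M. Chupeau, O. Bénichou and S. N. Majumdar, Phys. Rev. E **92**, 022145 (2015), arXiv:1506.01561.

[7] B. De Bruyne, O. Bénichou, S. N. Majumdar and G. Schehr, J. Phys. A **55**, 144002 (2022), arXiv:2112.05663.

[8] B. Haas and B. Mallein, arXiv:2312.01952.

[9] J. Azéma and M. Yor, in *Séminaire de Probabilités XIII*, Lecture Notes in Math. **721**, 90 (1979).

[10] H. Tanaka, Hiroshima Math. J. **9**, 163 (1979).

[11] R. Alexander, Trans. Amer. Math. Soc. **288**, 661 (1985).

[12] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[13] A. Singer, Z. Schuss, D. Holcman and R. S. Eisenberg, J. Stat. Phys. **122**, 437 (2006).

[14] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001); Q. Han and F. Lin, *Elliptic Partial Differential Equations* (AMS, 2011).

[15] K.-T. Sturm, J. Math. Pures Appl. **75**, 273 (1996); P. Gyrya and L. Saloff-Coste, Astérisque **336** (2011).

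[16] V. A. Kondrat'ev, Trans. Moscow Math. Soc. **16**, 227 (1967); P. Grisvard, *Elliptic Problems in Nonsmooth Domains* (Pitman, 1985).

[17] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps* (Springer, 1992).
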